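\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\renewcommand{\P}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\mc}[1]{\mathcal{#1}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\dlog}{dlog}

\title{Specialization of torsors in bad characteristic}
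\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Reichstein and Scavia showed that, in a family of $G$-torsors, the fibers whose structure group reduces generically to $H$ are parametrized by a countable union of closed subschemes, provided that $G$ and $H$ are smooth and affine and $H$ is in good characteristic. We remove the assumption on the characteristic and both assumptions on $G$, and we show that the smoothness of $H$ cannot be dropped. The proof settles a question of Florence and Gille on homogeneous spaces over imperfect fields.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be a field and $H\to G$ be a homomorphism of $k$-groups. Consider a family of $G$-torsors $E_s\to X_s$ parametrized by a $k$-scheme $S$. We are interested in the geometric points $s$ for which $E_s$ admits reduction of structure to $H$ \emph{generically}, that is, is induced from an $H$-torsor over every generic point of $X_s$.

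The principle of Gabber formulated by Reichstein and Scavia in \cite[Theorem 1.1]{RS} shows that such a locus is a countable union of closed subsets, once a rigidity condition and a specialization condition have been verified. Their general theorem on reduction of structure, \cite[Theorem 11.2]{RS}, carries this out when $G$ and $H$ are smooth and affine and $H$ is in \emph{good characteristic}. The latter means that all $H$-torsors over fields come from one finite subgroup of order invertible in $k$. In characteristic $p$ this excludes $\Z/p$, $\PGL_p$, and every connected reductive group for which $p$ is a torsion prime \cite[Section 6]{RV}. Our main result removes this restriction.

\begin{thm}\label{thm.main}
Let $k$ be a field and $\varphi\colon H\to G$ be a homomorphism of $k$-groups, with $H$ smooth. Assume that $H$ is affine or that $\varphi$ is a closed immersion. Let $X\to S$ be a flat morphism of $k$-schemes of finite type with geometrically reduced fibers, and $E\to X$ be a $G$-torsor. Then there are closed subschemes $S_1,S_2,\ldots$ of $S$ such that a geometric point $s$ of $S$ lies in $\bigcup_j S_j$ precisely when $E_s\to X_s$ admits reduction of structure to $H$ generically.
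\end{thm}

The difficulty lies in the specialization condition, because the function field of a special fiber is usually imperfect. We deduce this condition from the following statement.

\begin{thm}\label{thm.homogeneous}
Let $k$ be a field, $G$ be a $k$-group, and $Y$ be a homogeneous space of $G$ with smooth geometric stabilizers. If $Y(k(\!(t)\!))\neq\emptyset$, then $Y(k)\neq\emptyset$.
\end{thm}

For perfect $k$ this is due to Florence \cite{Fl}. Florence and Gille \cite[Theorem 5.4]{FG} proved it for torsors over any field, and in their introduction they record the case of homogeneous spaces as an open question. Our next result completes the answer to that question. It shows that the smoothness assumption is needed in both theorems, in every positive characteristic.

\begin{thm}\label{thm.counterexample}
Let $k$ be an algebraically closed field of characteristic $p>0$.

\smallskip
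(a) There are an embedding $H=\alpha_p^{14}\hookrightarrow G=\PGL_p^{28}$ and a $G$-torsor over $X=\A^{14}\times S$, where $S=\A^1$, whose fiber over a geometric point $s$ admits reduction of structure to $H$ generically if and only if $s\neq0$.

\smallskip
(b) Over $F=k(\A^{14})$ there is a homogeneous space $Y$ of a semisimple group, with geometric stabilizer $\alpha_p^{14}$, such that $Y(F(\!(t)\!))\neq\emptyset$ and $Y(F)=\emptyset$.
\end{thm}

In good characteristic, an $H$-torsor over $k(\!(t)\!)$ becomes constant after one extracts a root of $t$. This is the mechanism used in \cite{RS}. In bad characteristic a torsor need not become constant over any totally ramified extension; an example is $\theta^p-\theta=bt^{-p}$ with $b\notin k^p$. We show instead that after a suitable totally ramified extension the torsor spreads out over the affine line, where it can be evaluated at a rational point.

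\begin{thm}\label{thm.extension}
Let $k$ be an infinite field and $\mc G$ be a gerbe over $k$ with smooth affine automorphism groups. For every $y\in\mc G(k(\!(1/x)\!))$ there is a non-constant $f\in k[x]$ such that the pullback of $y$ along $x\mapsto f(x)$ is isomorphic to the restriction of an object of $\mc G(k[x])$.
\end{thm}

For $\mc G=B\Gamma$ with $\Gamma$ a finite group, this follows from the theorem of Katz and Gabber \cite{Ka}. The new case is that of a torus with wild monodromy.

We treat such tori in Section~\ref{sect.base-change}, using additive polynomials. Theorems~\ref{thm.extension}, \ref{thm.homogeneous} and \ref{thm.main} are proved, in this order, in Sections~\ref{sect.extension}--\ref{sect.reduction}. The second of these proofs uses a theorem of Bouthier, \v{C}esnavi\v{c}ius and Scavia \cite{BCS} about torsors on $\P^1$. Theorem~\ref{thm.counterexample} is proved in Section~\ref{sect.counterexample}. It builds on a criterion of Erol and Valloni \cite{EV}, which we extend to characteristic $2$. Section~\ref{sect.p-algebras} contains applications to $p$-algebras.

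\section{Notational conventions}

By a $k$-group we mean a group scheme of finite type over $k$. A $k$-scheme $Y$ with an action of a $k$-group $G$ is a \emph{homogeneous space} if $Y_{\overline k}\simeq G_{\overline k}/H$ for some subgroup scheme $H\subset G_{\overline k}$, called the geometric stabilizer. Torsors, gerbes and cohomology are taken in the fppf topology, and gerbes over $k$ are algebraic stacks of finite type. We denote a separable closure of $k$ by $k_s$.

In Sections~\ref{sect.base-change}--\ref{sect.homogeneous} we write
\[
R=k[x],\qquad K=k(\!(1/x)\!).
\]
A non-constant $f\in k[x]$ defines compatible $k$-algebra endomorphisms $x\mapsto f(x)$ of $R$ and $K$. We call pullback along them a \emph{polynomial base change}. A composite of polynomial base changes is again one.

Let $R'$ be a finite \'etale $R$-algebra and $N$ be a commutative group scheme over $R'$. We define $H^i_c(R',N)$ as the cohomology of the mapping fiber of $R\Gamma(R',N)\to R\Gamma(R'\otimes_RK,N)$. Thus there is an exact sequence
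\[
H^{i-1}(R'\otimes_RK,N)\to H^i_c(R',N)\to H^i(R',N)\to H^i(R'\otimes_RK,N).
\]
These groups inherit long exact sequences in $N$, Hochschild--Serre spectral sequences, and trace maps for finite \'etale covers. All of these are compatible with polynomial base change. We use two standard interpretations.
\begin{itemize}
\item $H^1_c(R',\Gm)$ classifies line bundles over $R'$ with a trivialization over $R'\otimes_RK$, and the trace is given by the norm. A unit $g$ of $R'\otimes_RK$ defines a class $[g]$ in this group.
\item A gerbe over $R$ banded by $N$, together with an object $y$ over $K$, has a class in $H^2_c(R,N)$. The class vanishes if and only if $y$ \emph{extends to $R$}, that is, is isomorphic to the restriction of an object over $R$.
\end{itemize}

\section{Polynomial base change}\label{sect.base-change}

In this section $k$ is an infinite field of characteristic $p>0$.

\begin{defin}
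A \emph{$p$-cover} is a torsor $\Spec R'\to\Spec R$ under a finite group $\Lambda$, together with a normal $p$-subgroup $I\subset\Lambda$ such that $(R')^I=l[x]$, where $l/k$ is a Galois extension with group $\Delta=\Lambda/I$.
\end{defin}

We do not require $\Spec R'$ to be connected. Hence a polynomial base change of a $p$-cover is a $p$-cover with the same $\Lambda$, $I$ and $l$.

\begin{prop}\label{prop.torus}
Let $\mc T$ be an $R$-torus split by a $p$-cover, and $q$ be a power of $p$. Every class in the image of $H^2_c(R,\mc T[q])\to H^2_c(R,\mc T)$ is killed by a polynomial base change.
\end{prop}

We need two lemmas. Killing a cohomology class on a line by a rational change of variable is a familiar strategy for conic bundles; see, e.g., \cite{Me}. Our changes of variable come from the classical fact that elementary abelian $p$-groups embed in $\Ga$.

\begin{lemma}\label{lem.split}
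Let $Z$ be a finite $k$-scheme, $z\colon Z\to\A^1_k$ be a morphism, and $W\to Z$ be a torsor under a finite $p$-group $I$. Then there is a non-constant $f\in k[x]$ such that $W$ becomes trivial over $Z_f=Z\times_{z,\A^1,f}\A^1$.
\end{lemma}

\begin{proof}
A non-trivial $p$-group has a quotient of order $p$, and $(Z_f)_g=Z_{f\circ g}$. By induction on $|I|$ we may therefore assume that $I=\Z/p$.

Write $Z=\Spec B$, let $B_0$ be the largest \'etale $k$-subalgebra of $B$, and let $P$ be the Weil restriction of $\Z/p$ from $B_0$ to $k$. Denote by $\epsilon\colon P_{B_0}\to\Z/p$ the adjunction map. The composite
\begin{equation}\label{e.shapiro}
H^1(k,P)\to H^1(B,P)\xrightarrow{\ \epsilon_*\ }H^1(B,\Z/p)
\end{equation}
is bijective, by Shapiro's lemma and because $Z\to\Spec B_0$ is a universal homeomorphism.

Choose a finite Galois extension $k'/k$, with group $\Gamma$, which splits $P$. The $\mathbb F_p[\Gamma]$-module $P(k')$ embeds in a free module of finite rank. As $k$ is infinite, that module embeds in $k[\Gamma]$, which is isomorphic to $k'$ by the normal basis theorem. This realizes $P$ as a $k$-subgroup of $\Ga$. The additive polynomial $\Phi(x)=\prod_{u\in P(k')}(x-u)\in k[x]$ gives an exact sequence
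\[
0\to P\to\Ga\xrightarrow{\ \Phi\ }\Ga\to0,
\]
whose boundary map $\partial\colon k\to H^1(k,P)$ is surjective.

View $z$ as an element of $B$. By \eqref{e.shapiro} there is $c\in k$ with $\epsilon_*\partial(c)=\epsilon_*\partial(z)-[W]$ in $H^1(B,\Z/p)$. Put $f=\Phi+c$. Then $Z_f\to Z$ is the $P$-torsor $\Phi(x)=z-c$, and its image under $\epsilon_*$ is $[W]$. Since a torsor is trivial over its own total space, $W$ is trivial over $Z_f$.
\end{proof}

\begin{lemma}\label{lem.norm}
Let $R'$ be a $p$-cover and $g\in l(\!(1/x)\!)^*$. After a polynomial base change, $[g]$ lies in the image of
\[
\Tr\colon H^1_c(R',\Gm)\to H^1_c(l[x],\Gm).
\]
\end{lemma}

\begin{proof}
The algebra $R'\otimes_RK$ is \'etale over $l(\!(1/x)\!)$, so the norms of its units form an open subgroup of $l(\!(1/x)\!)^*$. The classes of these norms are traces. Since $l(x)$ is dense in $l(\!(1/x)\!)$, we may assume that $g\in l(x)^*$. Treating the numerator and the denominator in turn, we may assume that $g\in l[x]$.

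Up to sign, $[g]$ is the class of the ideal of $Z=\Spec l[x]/(g)$, with its canonical trivialization at infinity. By Lemma~\ref{lem.split}, after a polynomial base change the $I$-torsor $\Spec R'\to\Spec l[x]$ has a section over $Z$. The image of this section is open and closed in the preimage of $Z$. It is thus an effective Cartier divisor $Z'$ on $\Spec R'$, whose norm is $Z$. The ideal of $Z'$, with its canonical trivialization, has trace $\pm[g]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.torus}]
Fix a $p$-cover $R'$ which splits $\mc T$. For a finite $(\Z/q)[\Lambda]$-module $M$, let $\mu_M$ be the twist by $R'$ of the diagonalizable group with character group $\Hom(M,\Z/q)$. The functor $M\mapsto\mu_M$ is exact, and each $m\in M$ defines a homomorphism $m\colon\mu_q\to\mu_M$ over $R'$. Let $\delta$ be the boundary map of the Kummer sequence for $\mu_q$. Call a class in $H^2_c(R,\mu_M)$ \emph{elementary} if it is a sum of classes
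\[
\Tr_{R'/R}\bigl(m_*\delta(L)\bigr),\qquad m\in M,\quad L\in H^1_c(R',\Gm).
\]
Elementary classes are preserved by polynomial base change and by maps of modules. If $M\to M''$ is surjective, each elementary class for $M''$ lifts to one for $M$.

We have $\mc T[q]=\mu_M$, where $M$ is the cocharacter lattice of $\mc T$ modulo $q$. In this case every $m\colon\mu_q\to\mc T$ extends to $\Gm$ over $R'$, and $\delta(L)$ vanishes in $H^2_c(R',\Gm)$. Hence elementary classes vanish in $H^2_c(R,\mc T)$. It suffices to prove the following.

\smallskip
\emph{Claim.} For every $M$, each $\xi\in H^2_c(R,\mu_M)$ becomes elementary after a polynomial base change.

\smallskip
{\bf Step 1.} Suppose that $0\to M'\to M\to M''\to0$ is exact and that the claim holds for $M'$ and $M''$, for all $p$-covers with the given $\Lambda$, $I$ and $l$. After a base change, the image of $\xi$ in $H^2_c(R,\mu_{M''})$ is elementary. Subtracting an elementary lift, we may assume that $\xi$ comes from $H^2_c(R,\mu_{M'})$. A second base change makes it elementary.

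We may thus assume that $M$ is simple. Then $pM=0$. Moreover $I$ acts trivially, since $M^I$ is a non-zero submodule. So $\mu_M$ is defined over $k$, and over $l$ it equals $M\otimes\mu_p$. The homomorphism $m\colon\mu_q\to\mu_M$ is $\zeta\mapsto m\otimes\zeta^{q/p}$; in particular, it is defined over $l$.

\smallskip
{\bf Step 2.} We compute $H^2_c(R,\mu_M)$. Let $U=1+x^{-1}l[\![x^{-1}]\!]$. Then $H^0_c(l[x],\Gm)=0$, and
\[
H^1_c(l[x],\Gm)=l(\!(1/x)\!)^*/l^*=x^{\Z}\times U .
\]
Next, $H^2_c(l[x],\Gm)$ is the kernel of $\Br(l[x])\to\Br(l(\!(1/x)\!))$. A class in this kernel extends to $\P^1_l$. Since $\Br(\P^1_l)=\Br(l)$ injects into $\Br(l(\!(1/x)\!))$, the kernel is zero.

The group $x^\Z\times U$ has no $p$-torsion. The Kummer sequence now shows that $H^i_c(l[x],\mu_p)$ vanishes for $i<2$ and equals $(x^\Z\times U)/p$ for $i=2$. By the Hochschild--Serre spectral sequence, restriction to $l[x]$ is an isomorphism
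\begin{equation}\label{e.invariants}
H^2_c(R,\mu_M)\simeq (M\otimes x^\Z)^\Delta\oplus(M\otimes U)^\Delta .
\end{equation}
Here $m\otimes g$ stands for $m_*\delta[g]$.

\smallskip
{\bf Step 3.} The base change $x\mapsto x^p$ kills the first summand of \eqref{e.invariants} and preserves the second. So we may assume that $\xi\in(M\otimes U)^\Delta$.

The $\Delta$-module $U$ is cohomologically trivial, because it is complete for a filtration whose graded pieces are isomorphic to $l$. Since $\operatorname{Tor}_1^{\Z}(M,U)=0$, the module $M\otimes U$ is cohomologically trivial as well \cite[Chapter IX, Theorem 9]{Se}. In particular, each of its $\Delta$-invariant elements is a norm. By \eqref{e.invariants}, this gives a finite sum
\[
\xi=\sum_i\Tr_{l[x]/R}\bigl((m_i)_*\delta[g_i]\bigr),\qquad m_i\in M,\quad g_i\in U .
\]
Applying Lemma~\ref{lem.norm} to each $g_i$ in turn, we may assume that $[g_i]=\Tr_{R'/l[x]}(L_i)$. This trace commutes with $\delta$, and also with $(m_i)_*$ because $m_i$ is defined over $l$. Therefore $\xi=\sum_i\Tr_{R'/R}((m_i)_*\delta(L_i))$ is elementary.
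\end{proof}

\section{Extending torsors to the affine line}\label{sect.extension}

In this section $k$ is an infinite field of characteristic exponent $p\geqslant1$. Our goal is to prove Theorem~\ref{thm.extension}. We begin with unipotent groups, which we do not assume to be connected.

\begin{lemma}\label{lem.unipotent}
If $N$ is a smooth commutative unipotent $k$-group, then $H^2_c(R,N)=0$.
\end{lemma}

\begin{proof}
We have $H^2_c(R,\Ga)=0$ and $H^1_c(R,\Ga)=K/R=\mathfrak m$, where $\mathfrak m=x^{-1}k[\![x^{-1}]\!]$. This settles characteristic $0$.

If $p>1$, filtering $N$ by the smooth subgroups $p^iN$ reduces us to the case $pN=0$. By \cite[Proposition B.1.13]{CGP}, such a group over an infinite field is the kernel of an additive polynomial $\Phi\colon\Ga^n\to\Ga$ with non-zero linear part. Thus $H^2_c(R,N)$ is the cokernel of $\Phi\colon\mathfrak m^{\oplus n}\to\mathfrak m$, which is zero by Hensel's lemma.
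\end{proof}

Let $\mc G$ be a gerbe over $k$, and let $H$ be the automorphism group of an object over $k_s$. Suppose that $H$ is smooth. A normal subgroup $N\subset H$ which is stable under all semilinear automorphisms of $H$ descends to a subgroup of the inertia stack of $\mc G$. We write $\mc G/N$ for the rigidification along it \cite[Theorem A.1]{AOV}. This is a gerbe over $k$ with automorphism group $H/N$. If $N$ is commutative, it descends to a group scheme over $\mc G/N$, which bands the gerbe $\mc G\to\mc G/N$. If $N$ is central, it descends to $k$.

\begin{lemma}\label{lem.no-tori}
Let $\mc G$ be a gerbe over $k$ with smooth affine automorphism group $H$, and let $y\in\mc G(K)$.

\smallskip
(a) If $H$ is unipotent, then $y$ extends to $R$.

\smallskip
(b) If $H^0$ is unipotent, then after a base change $x\mapsto x^e$ the object $y$ extends to a morphism $\Spec R\to\mc G$ which factors through a gerbe with smooth unipotent automorphism group.
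\end{lemma}

\begin{proof}
(a) We use induction on the nilpotency class of $H$. The last non-trivial term $N$ of the descending central series is smooth and central. By induction, the image of $y$ extends to a morphism $\Spec R\to\mc G/N$. The pullback of $\mc G$ along this morphism is an $N$-gerbe over $R$ with an object over $K$. That object extends to $R$ by Lemma~\ref{lem.unipotent}.

(b) Let $\Gamma=H/H^0$. The fundamental group $\Pi$ of the finite \'etale gerbe $\mc G/H^0$ is an extension of $\Gal(k_s/k)$ by $\Gamma$. The object $y$ gives a homomorphism $\rho\colon\Gal(K_s/K)\to\Pi$ over $\Gal(k_s/k)$.

The kernel of the surjection $\Gal(K_s/K)\to\Gal(k_s/k)$ is the inertia group. It is an extension of the tame inertia group by a pro-$p$ group. Let $e$ be the prime-to-$p$ part of $|\Gamma|$. After the base change $x\mapsto x^e$, the image of the inertia group in $\Gamma$ is a $p$-group $I$.

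The image of $\rho$ is an open subgroup of $\Pi$ which maps onto $\Gal(k_s/k)$ and meets $\Gamma$ in $I$. It defines a finite \'etale cover $\mc D\to\mc G/H^0$, where $\mc D$ is a gerbe over $k$ with automorphism group $I$. Then $y$ lifts to the gerbe $\mc G\times_{\mc G/H^0}\mc D$. The automorphism group of this gerbe is an extension of $I$ by $H^0$, hence is smooth and unipotent. Now apply (a).
\end{proof}

The first two steps below adapt to gerbes the reduction of structure to a finite subgroup due to Chernousov, Gille and Reichstein \cite{CGR}.

\begin{proof}[Proof of Theorem~\ref{thm.extension}]
{\bf Step 1.} Let $H$ be as above and $T\subset H$ be a maximal torus. Consider the stack of pairs consisting of an object of $\mc G$ and a maximal torus of its automorphism group. Maximal tori are \'etale locally conjugate and have smooth normalizers \cite[Expos\'es XI, XII]{SGA3}. So this stack is a gerbe over $k$ with smooth affine automorphism group $N_H(T)$. The object $y$ lifts to it, because every smooth affine group over a field has a maximal torus defined over that field \cite[Expos\'e XIV, Th\'eor\`eme 1.1]{SGA3}.

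We may therefore assume that $T$ is normal in $H$. Then $H^0$ is nilpotent and $H^0/T$ is unipotent. Put $\mc V=\mc G/T$. The gerbe $\mc G\to\mc V$ is banded by a torus over $\mc V$, which we again denote by $T$.

\smallskip
{\bf Step 2.} We claim that the class $\gamma\in H^2(\mc V,T)$ of this gerbe is torsion. Over some finite extension $k'/k$, we have $\mc G_{k'}=BH'$, where $(H')^0$ is the direct product of a torus and a unipotent group $U$. The morphism $\pi\colon B_{k'}U\to\mc V$ is finite locally free, say of degree $d$. It lifts to $\mc G$, so $\pi^*\gamma=0$. Since $\pi$ is finite and $T$ is smooth, $R^1\pi_*\pi^*T=0$. Hence $\gamma$ vanishes in $H^2(\mc V,\pi_*\pi^*T)$. Applying the norm $\pi_*\pi^*T\to T$, we get $d\gamma=0$.

Consequently $\mc G$ is induced by a $T[d]$-gerbe $\mc G_d\to\mc V$. For a multiple $n$ of $d$, let $\mc G_n\to\mc V$ be the induced $T[n]$-gerbe. The fiber of $\mc G_n\to\mc G$ over $y$ is a torsor under the $K$-torus $T/T[n]$, induced by the corresponding torsor for $n=d$. The map $T/T[d]\to T/T[n]$ may be identified with multiplication by $n/d$ on $T$, and $H^1(K,T)$ is torsion. So we can fix $n$ such that $y$ lifts to an object $y_n\in\mc G_n(K)$.

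\smallskip
{\bf Step 3.} Let $q$ be the largest power of $p$ dividing $n$. Factor $\mc G_n\to\mc V$ as
\[
\mc G_n\longrightarrow\mc W\longrightarrow\mc V,
\]
where the first map is a gerbe banded by $T[q]$ and the second is banded by the finite \'etale group $T[n]/T[q]$. The automorphism group of $\mc W$ is smooth and affine and contains no non-trivial torus. Its identity component is therefore unipotent.

By Lemma~\ref{lem.no-tori}(b), after a polynomial base change the image of $y_n$ extends to a morphism $w\colon\Spec R\to\mc W$, which factors through a gerbe with smooth unipotent automorphism group. If $p=1$, then $\mc W=\mc G_n$ and we are done.

Suppose that $p>1$. Let $v\colon\Spec R\to\mc V$ be the composite morphism, and put $\mc T=v^*T$. A smooth unipotent group acts on the cocharacter lattice through its group of components, which is a $p$-group. Hence the monodromy group of $\mc T$ over $k_s[x]$ is a $p$-group. Equivalently, the minimal Galois cover of $\Spec R$ splitting $\mc T$ is a $p$-cover.

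The pair $(w^*\mc G_n,y_n)$ has a class in $H^2_c(R,\mc T[q])$. Its image in $H^2_c(R,\mc T)$ is the class of $(v^*\mc G,y)$. By Proposition~\ref{prop.torus} this image vanishes after another polynomial base change, and then $y$ extends to $R$.
\end{proof}

\section{Rational points on homogeneous spaces}\label{sect.homogeneous}

To pass from Theorem~\ref{thm.extension} to Theorem~\ref{thm.homogeneous} we use the following result.

\begin{thm}[Bouthier--\v{C}esnavi\v{c}ius--Scavia {\cite[Section 1.4]{BCS}}]\label{thm.bcs}
Let $G$ be a smooth group over a field $k$. If a $G$-torsor over $\P^1_k$ has trivial fiber at $\infty$, then it has trivial fiber at $0$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm.homogeneous}]
Put $t=1/x$, so that $Y(K)\neq\emptyset$. We first reduce to the case where $G$ is smooth. By \cite[Lemma C.4.1]{CGP}, every $k$-scheme $Z$ of finite type has a unique geometrically reduced closed subscheme $Z'$ with the same points as $Z$ in all separable extensions of $k$. Its formation is functorial and commutes with products and separable field extensions.

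Thus the smooth group $G'$ acts on $Y'$. Since $K/k$ is separable, $Y'(K)\neq\emptyset$. In particular $Y'$ has a $k_s$-point $y_0$. Its stabilizer $H$ is smooth, so $H\subset G'_{k_s}$ and $Y(k_s)=G(k_s)\cdot y_0$. It follows that $Y'_{k_s}=G'_{k_s}/H$. We replace $(G,Y)$ by $(G',Y')$.

The connected component of $Y$ containing a given $K$-point is geometrically connected, because $k$ is algebraically closed in $K$. It is a homogeneous space of $G^0$ with smooth stabilizers. So we may assume that $G$ is connected. If $k$ is finite, we conclude by Lang's theorem.

Let $k$ be infinite. Dividing $G$ by the kernel of the action preserves the smoothness of $G$ and $H$, so we may assume that the action is faithful. Then $H$ acts faithfully on $\mc O_{Y_{k_s},y_0}/\mathfrak m_{y_0}^r$ for large $r$, and hence is affine.

Theorem~\ref{thm.extension} now applies to the gerbe $[Y/G]$. A $K$-point of $Y$ defines an object of this gerbe whose underlying $G$-torsor is trivial, and the torsor remains trivial after polynomial base change. We obtain a $G$-torsor $P\to\A^1_k$, trivial over $K$, and a $G$-equivariant morphism $P\to Y$.

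As $P$ is smooth and has a point over $K$, it has a point over the fraction field of the henselization of $\P^1_k$ at $\infty$. We can therefore glue $P$ to the trivial torsor on an \'etale neighborhood of $\infty$. The result is a $G$-torsor over $\P^1_k$ with trivial fiber at $\infty$. By Theorem~\ref{thm.bcs}, the fiber of $P$ at $0$ has a $k$-point. Its image is a $k$-point of $Y$.
\end{proof}

\section{Torsors: reduction of structure to smooth groups}\label{sect.reduction}

The following lemma is the specialization condition needed for Theorem~\ref{thm.main}. It takes the place of \cite[Lemma 11.4]{RS}.

\begin{lemma}\label{lem.specialization}
Let $k$ be algebraically closed and $\varphi\colon H\to G$ be as in Theorem~\ref{thm.main}. Let $A$ be a complete discrete valuation ring containing $k$, with fraction field $L$ and residue field $\kappa$, and let $E$ be a $G$-torsor over $A$. If $E_L$ is induced from an $H$-torsor, then $E_\kappa$ is induced from an $H$-torsor.
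\end{lemma}

\begin{proof}
If $H$ is affine, choose an embedding $H\subset\GL_n$, and replace $G$ by $G\times\GL_n$ and $E$ by $E\times\GL_n$. By Hilbert's Theorem 90, this does not affect reduction of structure over fields. So in all cases we may assume that $H\subset G$. We are then given an $L$-point of $E/H$.

The subgroup $G_{\rm red}$ is smooth and contains $H$, and $E/G_{\rm red}$ is finite over $A$. The image of our $L$-point in $E/G_{\rm red}$ thus extends to an $A$-point. The preimage of this $A$-point in $E$ is a $G_{\rm red}$-torsor whose generic fiber reduces to $H$. Hence we may assume that $G$ is smooth.

Since $k$ is perfect, there is an isomorphism of $k$-algebras $A\simeq\kappa[\![t]\!]$. Since $G$ is smooth, Hensel's lemma gives $E\simeq E_\kappa\times_\kappa A$. Therefore $Y=E_\kappa/H$ has a $\kappa(\!(t)\!)$-point. Now $Y$ is a homogeneous space of the $\kappa$-group $\Aut_G(E_\kappa)$, with geometric stabilizer isomorphic to $H$. By Theorem~\ref{thm.homogeneous}, $Y(\kappa)\neq\emptyset$.
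\end{proof}

The rest of the argument follows the method of \cite{RS}.

\begin{proof}[Proof of Theorem~\ref{thm.main}]
By \cite[Lemma 11.3]{RS}, which holds for every homomorphism $H\to G$, generic reduction of structure over a variety is unaffected by an extension of algebraically closed ground fields. Thus the property depends only on the image of the geometric point $s$. It defines a subset $\Sigma\subset S$, whose formation commutes with extension of $k$.

We claim that $\Sigma$ is stable under specialization. Specializations lift to $S_{\overline k}$, so we may assume that $k$ is algebraically closed. Let $s_1\in\Sigma$ specialize to $s_0$. Choose a discrete valuation ring $O$ and a morphism $\Spec O\to S$ which takes the generic point to $s_1$ and the closed point to $s_0$. After enlarging $O$, we may assume that its residue field is algebraically closed and that $E$ reduces to $H$ over a dense open subscheme of the generic fiber of $X_O$.

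Let $\eta$ be a generic point of the special fiber of $X_O$. This fiber is reduced and $X_O$ is flat over $O$. So the maximal ideal of $\mc O_{X_O,\eta}$ is generated by a uniformizer of $O$, which is not a zero divisor. Hence $\mc O_{X_O,\eta}$ is a discrete valuation ring, and its fraction field is the residue field at a generic point of the generic fiber. Lemma~\ref{lem.specialization}, applied to its completion, shows that $E_\eta$ reduces to $H$. Thus $s_0\in\Sigma$, as claimed.

Finally, all the data descend, with their hypotheses, to a finitely generated subfield $k'\subset k$. Let $S'$ be the resulting model of $S$ and $\Sigma'\subset S'$ be the corresponding subset. The scheme $S'$ is countable. By the claim, applied over $k'$, the set $\Sigma'$ is the union of the closures of its countably many points. We take the $S_j$ to be the preimages of these closures in $S$.
\end{proof}

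\begin{rmk}
Lemma~\ref{lem.specialization} has no analogue in mixed characteristic, even for finite constant $H$. Let $\zeta$ be a primitive $p$th root of unity. The matrix $\operatorname{diag}(1,\zeta,\ldots,\zeta^{p-1})$ and the cyclic permutation matrix define a homomorphism $H=(\Z/p)^2\to\PGL_p$ over $\Z[\zeta]$. In characteristic $0$, every cyclic algebra of degree $p$ reduces to $H$. In characteristic $p$ the homomorphism lifts to $\GL_p$, so only the split algebra does. A cyclic division algebra of degree $p$ in characteristic $p$, lifted to a cyclic Azumaya algebra over a complete discrete valuation ring containing $\Z[\zeta]$, is then a counterexample.
\end{rmk}

\section{A counterexample for non-smooth groups}\label{sect.counterexample}

In this section $k$ is algebraically closed of characteristic $p>0$. For elements $a,b$ of a commutative $k$-algebra, let $(a,b)$ be the Azumaya algebra of degree $p$ with generators $U,V$ and relations
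\[
U^p=a,\qquad V^p=b,\qquad UV-VU=1 .
\]
Translating $U$ and $V$ shows that $(a,b)$ depends only on $a$ and $b$ modulo $p$th powers. Rescaling them shows that $(c^pa,c^{-p}b)\simeq(a,b)$ for every unit $c$. Translations also give an embedding $\psi\colon\alpha_p^2\hookrightarrow\Aut((0,0))=\PGL_p$. It takes the torsor $\{r^p=a,\ s^p=b\}$ to $(a,b)$, as one sees from the isomorphism $U\mapsto U-r$, $V\mapsto V-s$ from $(0,0)$ to $(a,b)$.

Let $F/k$ be a field extension. By a theorem of Kato \cite[Theorem 9.2.4]{GS}, there is an additive map $\beta\colon\Omega^1_F\to\Br(F)$ which sends $a\,db$ to the class of $(a,b)$, up to a universal sign. Its kernel consists of the forms $C^{-1}\omega-\omega+dh$, where $C^{-1}$ is the inverse Cartier operator. In particular, $\beta$ kills exact forms, and $\beta(c^pa^{p-1}da)=\beta(c\,da)$.

\begin{lemma}\label{lem.dependent}
Let $F=k(\P^N)$ and $a_1,\ldots,a_7\in F$. If $(a_i,a_j)$ is split for all $i<j$, then $da_1\wedge\cdots\wedge da_7=0$.
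\end{lemma}

For odd $p$ this is due to Erol and Valloni, with fewer elements; see \cite[Theorem 1.1, Remark 3.3]{EV}. We recall their argument, since the case $p=2$ builds on it.

\begin{proof}
Suppose that $\omega=da_1\wedge\cdots\wedge da_7\neq0$. As $H^0(\P^N,\Omega^7)=0$, we get a contradiction by showing that $\omega$ is regular along every prime divisor of $\P^N$.

Let $v$ be the valuation of such a divisor. Choose a uniformizer $z_1$, and units $z_2,\ldots,z_N$ which lift a $p$-basis of the residue field. For a form $\theta$, let $v(\theta)$ be the least valuation of its coefficients in the basis of wedge products of the $\dlog z_i$. We use the following properties, proved in \cite[Sections 2.3 and 3]{EV}.
\begin{enumerate}
\item $v(d\theta)\geqslant v(\theta)$ and $v(\theta\wedge\theta')\geqslant v(\theta)+v(\theta')$. If $v(\theta)>0$, then $\theta$ is regular along the divisor.
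\item Each $a\notin F^p$ can be changed by a $p$th power so that $v(a)=v(da)$.
\item If $da\neq0$, each $1$-form $\theta$ is congruent modulo $F\,da$ to a form of valuation $v(da\wedge\theta)-v(da)$.
\item If $\beta(\theta)=0$ and $v(\theta)\geqslant-n$, where $n\geqslant0$, then $v(d\theta)\geqslant-n/p$.
\end{enumerate}
The first three follow by expanding in the $p$-basis $z_1,\ldots,z_N$. For (4), Kato's theorem gives a form $\tau$ such that $\theta+\tau$ is closed and $C(\theta+\tau)=\tau$. Then $p\,v(\tau)\geqslant\min(v(\theta),v(\tau))$, so $v(\tau)\geqslant-n/p$, while $d\theta=-d\tau$.

Normalize the $a_i$ as in (2). If they are all integral, $\omega$ is regular. Otherwise, renumber them so that $a=a_1$ has the least valuation, say $-n<0$.

\smallskip
\emph{The case $p\geqslant3$.} Applying (4) to $a\,da_j$ gives $v(da\wedge da_j)\geqslant-2n/p$. By (1) and (3),
\[
v(\omega)\geqslant-n+6(n-2n/p)>0 .
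\]

\smallskip
\emph{The case $p=2$.} For $j\geqslant2$ the split algebra $(a,a_j)$ contains a non-zero element of square zero. Its reduced trace vanishes, so it has the form $c+uU+wV$, where $c^2+u^2a+w^2a_j+uw=0$. Since $a\notin F^2$, we have $w\neq0$. Scaling to $w=1$, we obtain
\[
a_j=au_j^2+u_j+c_j^2,\qquad da_j=u_j^2\,da+du_j .
\]
Here $v(u_j)\geqslant0$. Indeed, otherwise
\[
v(au_j^2+c_j^2)\leqslant v(u_j^2\,da)=2v(u_j)-n<\min(v(a_j),v(u_j)),
\]
which contradicts $au_j^2+c_j^2=a_j+u_j$.

Let $2\leqslant i<j$. Expand $a_i\,da_j$, and use the following facts: $c_i^2\,da_j$ is exact, $au_i^2\,du_j+u_i^2u_j\,da$ is exact, and $\beta(u_i^2u_j^2a\,da)=\beta(u_iu_j\,da)$. We find that $\beta(\theta)=\beta(a_i\,da_j)=0$ for
\[
\theta=u_iu_j(1+u_i+u_j)\,da+u_i\,du_j .
\]
Put $e_j=u_j+u_j^2$. Then $de_j=du_j$ and $u_iu_j(1+u_i+u_j)=e_ie_j+u_i^2u_j^2$. Hence
\[
d\theta=d(e_ie_j)\wedge da+du_i\wedge du_j .
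\]
Since $v(\theta)\geqslant-n$ and $v(du_i\wedge du_j)\geqslant0$, property (4) gives $v(da\wedge d(e_ie_j))\geqslant-n/2$. By (3), $d(e_ie_j)$ is congruent modulo $F\,da$ to a form of valuation at least $n/2$.

Now $\omega=da\wedge de_2\wedge\cdots\wedge de_7$, so the $e_j$ are non-zero. Moreover,
\[
de_i\wedge de_j=\dlog e_i\wedge d(e_ie_j),\qquad v(\dlog e_i)\geqslant0 .
\]
Using this for $(i,j)=(2,3),(4,5),(6,7)$, we get $v(\omega)\geqslant-n+3n/2>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.counterexample}]
(a) Write the points of $H=\alpha_p^{14}$ as $(r_1,\ldots,r_7,s_1,\ldots,s_7)$. Define $\varphi\colon H\hookrightarrow\PGL_p^{21}\times\PGL_p^7$ by the components $\psi(r_i,r_j)$ for $i<j$, and $\psi(r_i,s_i)$ for $1\leqslant i\leqslant7$. Over a field, a $G$-torsor reduces to $H$ if and only if its $28$ algebras can be written as
\[
(a_i,a_j)\quad(i<j),\qquad (a_i,b_i)\quad(1\leqslant i\leqslant7)
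\]
for some $a_1,\ldots,a_7,b_1,\ldots,b_7$ in that field.

Let $x_1,\ldots,x_7,y_1,\ldots,y_7$ be the coordinates on $\A^{14}$ and $t$ be the coordinate on $S$. Let $E\to X$ be the $G$-torsor given by the Azumaya algebras
\[
(t^px_i,t^px_j)\quad(i<j),\qquad(x_i,y_i)\quad(1\leqslant i\leqslant7).
\]
Where $t\neq0$, it reduces to $H$: take $a_i=t^px_i$ and $b_i=t^{-p}y_i$.

Suppose that the fiber $E_0$ reduces to $H$ over $F=k(x_1,\ldots,y_7)$. Then there are $a_i,b_i\in F$ such that all $(a_i,a_j)$ are split and $(a_i,b_i)\simeq(x_i,y_i)$. The algebra $D=\bigotimes_{i=1}^7(x_i,y_i)$ is a central localization of the seventh Weyl algebra over $k$, which is a domain. So $D$ is a division algebra of degree $p^7$.

On the other hand, $D$ is split by $F(a_1^{1/p},\ldots,a_7^{1/p})$. By Lemma~\ref{lem.dependent} the $a_i$ are $p$-dependent, so this field has degree less than $p^7$ over $F$. This is a contradiction. The argument applies equally over every algebraically closed extension of $k$.

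(b) Let $Y=(E_0)_F/H$. It is a homogeneous space of $\Aut_G((E_0)_F)$, which is an inner form of $G$. By part (a), $Y(F)=\emptyset$. Since $G$ is smooth, the pullback of $E$ to $F[\![t]\!]$ is isomorphic to the pullback of $(E_0)_F$. It reduces to $H$ over $F(\!(t)\!)$, so $Y(F(\!(t)\!))\neq\emptyset$.
\end{proof}

\section{Applications to $p$-algebras}\label{sect.p-algebras}

Let $\Gamma$ be a group of order $n$. Embed it in $\PGL_n$ by the regular representation, and put $H_\Gamma=D_n\rtimes\Gamma$, where $D_n$ is the diagonal torus. A central simple algebra of degree $n$ is a \emph{$\Gamma$-crossed product} if it contains a $\Gamma$-Galois algebra as a maximal \'etale subalgebra. This is equivalent to reduction of structure to $H_\Gamma$; cf.\ \cite[Section 14]{RS}. The group $H_\Gamma$ is smooth in every characteristic.

\begin{prop}\label{prop.algebras}
Let $X\to S$ be as in Theorem~\ref{thm.main}, and $\mc A$ be an Azumaya algebra of degree $n$ over $X$. Fix a group $\Gamma$ of order $n$ and integers $m,d\geqslant1$. Each of the following conditions on a geometric point $s$ defines a countable union of closed subschemes of $S$.

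\smallskip
(a) At every generic point of $X_s$, the algebra $\mc A$ is a $\Gamma$-crossed product.

\smallskip
(b) At every generic point of $X_s$, the algebra $\mc A$ is Brauer equivalent to a tensor product of $d$ cyclic algebras of degree $m$.
\end{prop}

Part (b) extends \cite[Proposition 12.2]{RS}, where $k$ is required to contain a primitive $m$th root of unity. Here $m$ may be divisible by the characteristic.

\begin{proof}
For (a), apply Theorem~\ref{thm.main} to $H_\Gamma\subset\PGL_n$. The condition in (b) says that
\[
\mc A\otimes\Mat_{m^d}\simeq C_1\otimes\cdots\otimes C_d\otimes\Mat_n
\]
at every generic point, with $C_i$ cyclic of degree $m$. Apply Theorem~\ref{thm.main} to the torsor of $\mc A\otimes\Mat_{m^d}$ and the homomorphism $(H_{\Z/m})^d\to\PGL_{nm^d}$ given by tensor product.
\end{proof}

Our last application shows that inseparable linkage implies cyclic linkage for any number of algebras. Chapman proved this for two algebras \cite{Ch15}, and for three algebras after a field extension of degree prime to $p$ \cite{Ch19}.

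\begin{prop}\label{prop.linkage}
Let $k$ be a field of characteristic $p$, and $A_1,\ldots,A_n$ be central division algebras of degree $p$ over $k$. If they are all split by one purely inseparable extension of degree $p$, then they are all split by one cyclic extension of degree $p$.
\end{prop}

\begin{proof}
Let $H=D_p^n\rtimes\Z/p\subset\PGL_p^n$ be the fiber product of $n$ copies of $H_{\Z/p}$ over $\Z/p$. Let $E$ be the $\PGL_p^n$-torsor of $(A_1,\ldots,A_n)$, and put $Y=E/H$. Then $Y$ has a point over an extension $F/k$ if and only if the $(A_i)_F$ have a common maximal \'etale subalgebra which is $\Z/p$-Galois.

Suppose that $k(b^{1/p})$ splits every $A_i$, and let $L/k(\!(t)\!)$ be defined by $\theta^p-\theta=bt^{-p}$. From $(t\theta)^p-t^{p-1}(t\theta)=b$ we see that $L$ is a cyclic extension of degree $p$ with residue field $k(b^{1/p})$. By Hensel's lemma, $L$ splits every $A_i$. Thus $Y(k(\!(t)\!))\neq\emptyset$, and Theorem~\ref{thm.homogeneous} gives $Y(k)\neq\emptyset$. The resulting $\Z/p$-Galois $k$-algebra is a field, because it embeds in the division algebra $A_1$.
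\end{proof}

\end{document}
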